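\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{titlesec,amsmath,amsthm,amssymb,enumerate,tikz-cd}
\usepackage[margin=1.3in]{geometry}

\titleformat{\section}{\normalfont\fontsize{11}{12}\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\fontsize{10}{11}\bfseries}{\thesubsection}{.5em}{}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\CC}{\mathbb C}
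\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rhom}{R\mathcal Hom_f}
\newcommand{\tL}{\widetilde\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\codim}{codim}

\title{The Voisin Map for All Smooth Cubic Fourfolds\\ and in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every smooth cubic fourfold $Y$, we show that the blowup of $F(Y)\times F(Y)$ along the reduced incidence locus resolves the Voisin map to the moduli space $M_\sigma(2\lambda_1+\lambda_2)$, and is a relative Quot scheme over the stable locus. Chen proved the first statement when $Y$ contains no plane and the second when $Y$ is very general. The Quot description extends to all semistable objects exactly when $Y$ contains no plane, and this is also exactly when the blowup resolves the map to some smooth hyperk\"ahler model. We then construct Voisin maps of degree $\binom{m+n}{m}$, for all $m,n\ge2$, between locally complete families of projective manifolds of types $K3^{[m]}\times K3^{[n]}$ and $K3^{[m+n]}$. The general one is again resolved by a single reduced blowup.
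\end{abstract}

\section{Introduction}

Let $Y$ be a smooth complex cubic fourfold. Its Kuznetsov component
$$Ku(Y)=\langle\cO_Y,\cO_Y(1),\cO_Y(2)\rangle^\perp\subset D^b(Y)$$
behaves like the derived category of a K3 surface \cite{Kuz} and carries a stability condition $\sigma$ \cite{BLMS}. Each line $L\subset Y$ determines two stable objects $F_L$ and $P_L$, of classes $\lambda_1$ and $\lambda_1+\lambda_2$, and both moduli spaces are copies of the variety of lines $F(Y)$. When $Y$ contains no plane, $M_\sigma(2\lambda_1+\lambda_2)$ is the eightfold $Z_Y$ of Lehn, Lehn, Sorger and van Straten \cite{LLSS,LLMS,LPZ}.

Voisin \cite{Voi} found a rational map $F(Y)\times F(Y)\dashrightarrow Z_Y$ of degree six. Its indeterminacy locus is $\Gamma=\{(L,L'):L\cap L'\neq\emptyset\}$ \cite{Mur}. Chen \cite{Chen} described it as the map
$$\psi:F(Y)\times F(Y)\dashrightarrow M_\sigma(2\lambda_1+\lambda_2)$$
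that sends $(L,L')$ to the non-split extension of $P_{L'}$ by $F_L$, and we take this as the definition for arbitrary $Y$. He proved that blowing up the reduced subscheme $\Gamma$ resolves $\psi$ if $Y$ contains no plane, and that the blowup is a relative Quot scheme if $Y$ is very general. This resolution has since been used to study Chow groups \cite{CCL,Jiang}. For cubics with a plane, Ouchi \cite{Ouchi} constructed a smooth eightfold, while Macr\`i and Stellari \cite[after theorem 5.23]{MS} noted that strictly semistable objects appear and asked what happens to the moduli space.

Our first result determines the exact range of validity of both parts of Chen's theorem. Let $\cA$ be the heart of any rotation of $\sigma$ that contains the objects $F_L$ and $P_L$.

\begin{thm}\label{thm1}
Let $Y$ be any smooth cubic fourfold, and let $\pi:X\to F(Y)\times F(Y)$ be the blowup of the reduced subscheme $\Gamma$.
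\begin{enumerate}[(a).]
\item $X$ is a normal local complete intersection and a fine moduli space of non-split extensions. The Voisin map extends to a surjective morphism $q$ of degree six:
\[
\begin{tikzcd}[column sep=tiny]
 & X \arrow[ld,"\pi"'] \arrow[rd,"q"] & \\
F(Y)\times F(Y) \arrow[rr,dashed,"\psi"] & & M_\sigma(2\lambda_1+\lambda_2).
\end{tikzcd}
\]
\item Over the stable locus, $q$ is the relative Quot scheme of quotients in $\cA$ of class $\lambda_1+\lambda_2$.
\item The following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ contains no plane;
\item all semistable objects of class $2\lambda_1+\lambda_2$ are stable;
\item $X$ parametrizes all exact sequences $0\to K\to E\to Q\to0$ in $\cA$ with $E$ semistable of class $2\lambda_1+\lambda_2$ and $Q$ of class $\lambda_1+\lambda_2$;
\item for some projective hyperk\"ahler birational model $M'$ of $M_\sigma(2\lambda_1+\lambda_2)$, the induced map $X\dashrightarrow M'$ is a morphism.
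\end{enumerate}
\end{enumerate}
In particular, $X$ is a relative Quot scheme over $Z_Y$ whenever $Z_Y$ is defined.
\end{thm}

The extension is generically unique because $(\lambda_1,\lambda_1+\lambda_2)=1$. Other classes with pairing one lead to the same picture.

\begin{thm}\label{thm2}
Let $\cD$ be the Kuznetsov component of a smooth cubic fourfold or the derived category of a projective K3 surface, and let $\sigma\in\Stab^\dagger(\cD)$ have central charge $Z$. Let $m,n\geq2$, and let $a,b$ be classes with
$$a^2=2m-2,\qquad b^2=2n-2,\qquad (a,b)=1.$$
Suppose that $Z(a)$ and $Z(b)$ generate $Z(K_{num}(\cD))$ and have phases $\phi_a<\phi_b<\phi_a+1$. Then extensions define a rational map
$$\psi:M_\sigma(a)\times M_\sigma(b)\dashrightarrow M_\sigma(a+b)$$
of degree $\binom{m+n}{m}$. Its indeterminacy locus is $\Gamma=\{(F,P):\Hom(F,P)\ne0\}$. With its reduced structure, $\Gamma$ is Cohen--Macaulay of pure codimension two. The blowup of $\Gamma$ resolves $\psi$, and it is the relative Quot scheme over $M_\sigma(a+b)$ of quotients of class $b$.
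\end{thm}

These maps deform with the manifolds. Markman attaches to a manifold $M$ of $K3^{[k]}$-type, $k\ge2$, a Hodge structure $\tL(M)$ on the Mukai lattice and a primitive vector whose orthogonal complement is $H^2(M,\ZZ)$; see section \ref{sechk}. Let $M_1,M_2,M_3$ be of types $K3^{[m]},K3^{[n]},K3^{[m+n]}$. We call them an \emph{additive triple} if the Hodge lattices $\tL(M_i)$ can be identified so that their vectors satisfy $v_3=v_1+v_2$ and span a primitive sublattice. Comparing squares gives $(v_1,v_2)=1$.

\begin{thm}\label{thm3}
For all $m,n\ge2$, additive triples exist, are projective, and deform in families of dimension $20$.
\begin{enumerate}[(a).]
\item Every additive triple admits a dominant rational map $M_1\times M_2\dashrightarrow M_3$ of degree $\binom{m+n}{m}$.
\item Over a dense open subset of the deformation space, this map can be chosen so that its indeterminacy locus has pure codimension two and the blowup of the reduced locus resolves it.
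\end{enumerate}
\end{thm}

The idea behind theorem \ref{thm1} is that, whatever the algebraic lattice of $Y$, the central charge of $\lambda_1+\lambda_2$ lies at the least possible nonzero distance from the line spanned by that of $2\lambda_1+\lambda_2$. This forces extensions to be semistable and quotients of stable objects to be stable (section \ref{secext}). A plane produces two rational curves in $X$ on which no polarization of a smooth model can be simultaneously nonnegative (section \ref{seccubic}). In higher dimensions there are no lines to compute with, so we bound the loci where $\Hom(F,P)$ jumps by using the symplectic form. Theorem \ref{thm3} follows by approximating any additive triple by moduli spaces on K3 surfaces of Picard number $20$ (section \ref{sechigh}).

Several of the tools are known. The functor of extensions is that of Lange \cite{Lange} and Chen. Stability of extensions with adjacent central charges appears in \cite[section 9]{BM2} and \cite[section 2]{LLPZ}. The comparison of a projectivized ideal with a blowup follows Ellingsrud and Str\o mme \cite{ES}. For cubics, the additivity of the symplectic forms is due to Voisin \cite[proposition 4.8]{Voi}. Expected and virtual counts for Quot schemes on K3 surfaces are studied in \cite{Joh,Ob}.

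\section{Review on K3 categories, stability conditions and moduli}

We collect here the results that we quote. Schemes are of finite type over $\CC$.

\subsection{K3 categories.} Let $\cD\subset D^b(Y)$ be either $Ku(Y)$ for a smooth cubic fourfold $Y$, or all of $D^b(Y)$ for a projective K3 surface $Y$. Its Serre functor is $[2]$. Its topological K-group $\widetilde H$, with the pairing $(-,-)=-\chi(-,-)$, is an even unimodular lattice of signature $(4,20)$. It has a weight two Hodge structure with $\widetilde H^{2,0}=\CC\omega$. The lattice of integral Hodge classes is $N=K_{num}(\cD)$, which has exactly two positive directions \cite{AT,fam}.

A \emph{family} over a scheme $T$ is a perfect complex $\cG$ on $Y\times T$ whose fibers lie in $\cD$. We write $f:Y\times T\to T$ for the projection and $\rhom=Rf_*R\mathcal Hom$. The latter commutes with derived base change. For $x\in\widetilde H$ put
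$$\theta_\cG(x)=-c_1\big(f_!(x^\vee\otimes\cG)\big)\in H^2(T,\ZZ),$$
and extend linearly to $\widetilde H\otimes\CC$. This is additive in triangles. If the fibers of $\cG$ have class $u$ and $\cL$ is a line bundle on $T$, then
\begin{equation}\label{twist}
\theta_{\cG\otimes\cL}(x)=\theta_\cG(x)+(x,u)\,c_1(\cL).
\end{equation}

\subsection{Stability conditions and moduli.} Let $\sigma$ lie in the distinguished component $\Stab^\dagger(\cD)$ \cite{Bri,fam}, with central charge $Z:N\to\CC$. We write $\cD(\phi)$ for the abelian category of semistable objects of phase $\phi$, and $\cD(I)$ for the objects whose Harder--Narasimhan factors have phases in an interval $I$. Semistable objects of class $u$ and of a fixed phase have a proper good moduli space $M(u)=M_\sigma(u)$, whose points are the S-equivalence classes \cite[theorem 21.24]{fam}. Over the stable locus $M^s(u)$, the moduli stack is a $\mathbb G_m$-gerbe.

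\begin{thm}[{\cite{BM1}, \cite[theorem 29.2]{fam}}]\label{moduli}
Let $u\in N$ be primitive with $u^2\geq-2$, and suppose that all semistable objects of class $u$ are stable.
\begin{enumerate}[(a).]
\item If $u^2=-2$, then $M(u)$ is a point. If $u^2=2k-2>0$, it is a projective hyperk\"ahler manifold of $K3^{[k]}$-type, and the maps $\theta_\cG$ descend to a Hodge isometry $\theta_u:u^\perp\to H^2(M(u),\ZZ)$.
\item If $Y$ is a K3 surface, $u^2>0$ and $Z=(\Omega,-)$, then the image under $\theta_u$ of the line $\langle\operatorname{Re}\Omega,\operatorname{Im}\Omega\rangle\cap u^\perp$ contains an ample class.
\end{enumerate}
\end{thm}

We write $\omega_u=\theta_u(\omega)$ for the symplectic form. For $u$ primitive and $\sigma$ arbitrary, the theorem applies to any $\tau$ in a chamber adjacent to $\sigma$, and $M^s_\sigma(u)$ is open in $M_\tau(u)$.

\subsection{Cubic fourfolds.} If $\cD=Ku(Y)$, then $N$ contains a primitive sublattice $A_2=\langle\lambda_1,\lambda_2\rangle$, where $\lambda_i^2=2$ and $(\lambda_1,\lambda_2)=-1$. For a line $L\subset Y$, the objects $F_L,P_L\in Ku(Y)$ are defined by the evaluation sequence and the non-split triangle
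$$0\to F_L\to\cO_Y^{\oplus4}\to I_L(1)\to0,\qquad \cO_Y(-1)[1]\to P_L\to I_L.$$

\begin{thm}[{\cite{BLMS,LLMS,LPZ}; see \cite[theorem 2.6]{Chen}}]\label{lines}
Let $Y$ be a smooth cubic fourfold and let $\sigma$ be the stability condition of \cite{BLMS}.
\begin{enumerate}[(a).]
\item $Z$ is the orthogonal projection to $A_2\otimes\mathbb R$, followed by an $\mathbb R$-linear isomorphism with $\CC$.
\item The objects $F_L$ and $P_L$ are stable, and they identify $F(Y)$ with $M(\lambda_1)$ and $M(\lambda_1+\lambda_2)$ respectively.
\item If $Y$ contains no plane, then $M(2\lambda_1+\lambda_2)\cong Z_Y$.
\end{enumerate}
\end{thm}

See remark \ref{FL} concerning $F_L$.

\begin{thm}[\cite{Voi86,Has,AT}]\label{hassett}
For a smooth cubic fourfold $Y$, no rank three lattice between $A_2$ and $N$ has discriminant $\pm2$. There is one of discriminant $\pm8$ if and only if $Y$ contains a plane.
\end{thm}

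\subsection{Manifolds of $K3^{[k]}$-type.}\label{sechk} Let $\tL$ be the even unimodular lattice of signature $(4,20)$. A manifold $M$ of $K3^{[k]}$-type, $k\geq2$, has a canonical $O(\tL)$-orbit of primitive embeddings $H^2(M,\ZZ)\hookrightarrow\tL$, compatible with deformations \cite[corollary 9.5]{Mar}. The complement is spanned by a vector of square $2k-2$. Declaring this vector to be of type $(1,1)$ defines $\tL(M)$. For a moduli space on a K3 surface, the orbit is that of $\theta_u^{-1}$ (\cite[example 9.6]{Mar}, \cite{BM2}). We use the Torelli theorem of Verbitsky and Markman in the following form.

\begin{thm}[{\cite[theorems 1.3 and 9.8]{Mar}}]\label{torelli}
A Hodge isometry $H^2(M,\ZZ)\to H^2(M',\ZZ)$ that respects the canonical orbits and sends an ample class to an ample class is induced by an isomorphism.
\end{thm}

All degrees will be computed as follows.

\begin{lemma}\label{degree}
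Let $M_1,M_2,M_3$ be projective manifolds of types $K3^{[m]}$, $K3^{[n]}$, $K3^{[m+n]}$, with symplectic forms $\omega_i$ of equal Beauville--Bogomolov norm $c=(\omega_i,\bar\omega_i)$. If a rational map $\psi:M_1\times M_2\dashrightarrow M_3$ satisfies $\psi^*\omega_3=\omega_1+\omega_2$, then it is \'etale wherever it is defined, and it has degree $\binom{m+n}m$.
\end{lemma}
\begin{proof}
The form $\psi^*\omega_3^{m+n}=\binom{m+n}m\omega_1^m\omega_2^n$ vanishes nowhere. On a manifold of $K3^{[k]}$-type, the Fujiki relation $\int\alpha^{2k}=\frac{(2k)!}{2^kk!}(\alpha,\alpha)^k$ gives $\int(\omega\bar\omega)^k=k!\,c^k$. Hence $(m+n)!\deg\psi=\binom{m+n}m^2m!\,n!$.
\end{proof}

\section{Families of extensions and quotients}\label{secext}

Fix $\cD$ and $\sigma\in\Stab^\dagger(\cD)$. A \emph{pair} $(a,b)$ will mean two classes in $N$ with nonzero central charges, together with phases $\phi_a<\phi_b<\phi_a+1$ for them. Put $v=a+b$, with phase $\phi_v\in(\phi_a,\phi_b)$. Let $\cA=\cD(\phi_0,\phi_0+1]$, for any $\phi_0$ with $\phi_b-1\le\phi_0<\phi_a$. Define
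$$h(x)=\frac{\operatorname{Im}(Z(x)/Z(v))}{\operatorname{Im}(Z(b)/Z(v))},\qquad \cH=\cD(\phi_v,\phi_v+1].$$
Then $h(b)=h(-a)=1$. On the abelian category $\cH$, the function $h$ is nonnegative, and it vanishes exactly on $\cD(\phi_v+1)$.

\begin{dfn}
The pair $(a,b)$ is \emph{minimal} if $h(N)=\ZZ$. It is \emph{unimodular} if $Z(a)$ and $Z(b)$ generate $Z(N)$.
\end{dfn}

A unimodular pair is minimal. For such a pair $Z(v)$ is primitive in the lattice $Z(N)$, so semistable objects of class $v$ are stable.

\begin{lemma}\label{key}
Let $(a,b)$ be minimal.
\begin{enumerate}[(a).]
\item If $G\in\cH$ has $h(G)=1$ and $\Hom(\cD(\phi_v+1),G)=0$, then $G$ is stable. In particular, semistable objects of class $a$ or $b$ are stable.
\item If $F\to E\to P$ is a non-split triangle with $F\in M(a)$ and $P\in M(b)$, then $E\in\cD(\phi_v)$.
\item Let $0\to K\to E\to Q\to0$ be exact in $\cA$, with $E$ stable of class $v$ and $Q$ of class $b$. Then $K\in M(a)$ and $Q\in M(b)$, and the sequence does not split.
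\end{enumerate}
\end{lemma}
\begin{proof}
(a). All stable factors of $G$ have phase in $(\phi_v,\phi_v+1)$, so each has $h\geq1$. Thus there is only one.

(b). The extension class is a nonzero morphism $\xi:P\to F[1]$ in $\cH$. Both objects have $h=1$, and neither has a nonzero subobject with $h=0$. So the image of $\xi$ has $h=1$, the kernel is zero, and the cokernel $E[1]$ has $h=0$.

(c). The last Harder--Narasimhan factor of $Q$ is a proper quotient of the stable object $E$. Hence all phases of $Q$ lie in $(\phi_v,\phi_0+1]\subset(\phi_v,\phi_v+1)$, and (a) applies to $Q$. Likewise all phases of $K$ lie in $(\phi_0,\phi_v)\subset(\phi_v-1,\phi_v)$, and (a) applies to $K[1]$. Finally, $E$ is indecomposable.
\end{proof}

For the rest of this section, let $(a,b)$ be minimal with $a^2,b^2>0$ and $(a,b)=\pm1$. The determinant of $R\Hom(P,-)$, for a fixed $P$ of class $b$, is a line bundle of weight $\pm1$ on the gerbe over $M(a)$. So $M(a)$ is a fine moduli space, and so is $M(b)$ by symmetry. Let $\cF$ and $\cP$ be their universal families, pulled back to $M=M(a)\times M(b)$.

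For $(F,P)\in M$, the phase inequalities and Serre duality give $\Ext^i(P,F)=0$ for $i\neq1,2$. Therefore
$$\rhom(\cP,\cF)\cong[\cW_1\xrightarrow{\ \beta\ }\cW_2]$$
for vector bundles $\cW_i$ placed in degree $i$. Let $\PP(\cW_1)$ be the bundle of lines in $\cW_1$, and let
$$X(a,b)=\operatorname{Proj}\operatorname{Sym}(\operatorname{coker}\beta^\vee)\subset\PP(\cW_1)$$
be the zero scheme of $\cO(-1)\to\cW_2$. The fiber of $\pi:X(a,b)\to M$ over $(F,P)$ is $\PP\Ext^1(P,F)$.

\begin{dfn}
A \emph{family of non-split extensions} over $T$ consists of families $\cF'$ and $\cP'$ of objects of $M(a)$ and $M(b)$, and a morphism $\cP'\to\cF'[1]$ that is nonzero on every fiber. These data are taken up to isomorphism and up to a common twist by a line bundle on $T$.
\end{dfn}

\begin{prop}\label{rep}
The scheme $X=X(a,b)$ represents families of non-split extensions. The universal triangle
$$\pi^*\cF\otimes\cO_X(1)\to\cE\to\pi^*\cP$$
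defines a morphism $q:X\to M(v)$. With $\zeta=c_1(\cO_X(1))$, we have
\begin{equation}\label{add}
\theta_\cE(x)=\pi^*\theta_\cF(x)+\pi^*\theta_\cP(x)+(x,a)\,\zeta .
\end{equation}
\end{prop}
\begin{proof}
A family over $T$ determines a morphism $T\to M$. After a twist, $\cP'=\cP_T$ and $\cF'=\cF_T\otimes\cL$ for a line bundle $\cL$. By base change,
$$\Hom(\cP_T,\cF_T\otimes\cL[1])=\ker\big(H^0(\cW_{1,T}\otimes\cL)\to H^0(\cW_{2,T}\otimes\cL)\big).$$
The automorphisms of $\cP'$ and $\cF'$ are the units on $T$. So the family amounts to a line subbundle $\cL^{-1}\subset\cW_{1,T}$ killed by $\beta$, that is, to a $T$-point of $X$. The fibers of $\cE$ are semistable by lemma \ref{key}(b), and \eqref{add} follows from \eqref{twist}.
\end{proof}

Let $\cG$ be a family of objects of $\cA$ over $T$. As in \cite{Chen}, $Quot_\cA(\cG,b)$ assigns to $T'\to T$ the isomorphism classes of morphisms of families $\cG_{T'}\to\mathcal Q$ that restrict on each fiber to a surjection in $\cA$ onto an object of class $b$. Since $M^s(v)$ need not carry a universal family, the next statement is what we mean by calling $q$ the \emph{relative Quot scheme} over $M^s(v)$.

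\begin{prop}\label{quot}
For every family $\cG$ of objects of $M^s(v)$ over a scheme $T$, the functor $Quot_\cA(\cG,b)$ is represented by $T\times_{M(v)}X$.
\end{prop}
\begin{proof}
It suffices to give a bijection, compatible with base change, between quotients of $\cG$ and lifts of $T\to M(v)$ to $X$. Complete a quotient to a triangle $\mathcal K\to\cG\to\mathcal Q\to\mathcal K[1]$. By lemma \ref{key}(c), its last arrow is a family of non-split extensions, and this defines a lift.

Conversely, let $g:T\to X$ be a lift. The families of stable objects $\cG$ and $g^*\cE$ have the same classifying map. Hence there is an isomorphism $\cG\cong g^*\cE\otimes\cL$ for a line bundle $\cL$, and it is unique up to a unit. The resulting morphism $\cG\to\cP_T\otimes\cL$ is well defined up to isomorphism. It is a quotient because the fibers of $\cF$ and $\cP$ lie in $\cA$. The two constructions are inverse to each other, since a triangle is determined up to isomorphism by any one of its arrows.
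\end{proof}

We now compare $X$ with a blowup. Put $\Gamma_k=\{(F,P)\in M:\hom(F,P)=k\}$, and give the closed set $\Gamma=\bigcup_{k\ge1}\Gamma_k$ its reduced structure.

\begin{prop}\label{blowup}
Suppose that $(a,b)=1$ and that
\begin{enumerate}[(1)]
\item $\codim\Gamma_k\geq k+1$ for all $k\geq1$;
\item for $(F,P)$ in a dense subset of $\Gamma_1$, the cone of a nonzero map $F\to P$ has only scalar endomorphisms.
\end{enumerate}
Then $\Gamma$ is empty or Cohen--Macaulay of pure codimension two, $X$ is an integral local complete intersection, and $X\cong Bl_\Gamma M$. If $D$ is the exceptional divisor, then
\begin{equation}\label{exc}
\cO_X(D)\cong\det\rhom\big(\pi^*\cP,\pi^*\cF\otimes\cO_X(1)\big).
\end{equation}
\end{prop}
\begin{proof}
Since $\chi(P,F)=-1$, we have $\operatorname{rk}\cW_1=\operatorname{rk}\cW_2+1$. So every component of $X$ has dimension at least $\dim M$. By Serre duality the fibers of $\pi$ over $\Gamma_k$ are copies of $\PP^k$, and (1) gives $\dim\pi^{-1}(\Gamma)<\dim M$. Over $M\setminus\Gamma$, the map $\beta$ is surjective and $\pi$ is an isomorphism. Thus $X$ is an irreducible, generically reduced local complete intersection, hence integral.

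Let $J$ be the ideal of maximal minors of $\beta$. Its zero set is $\Gamma$, which has codimension at least two. By the Hilbert--Burch theorem \cite[theorem 20.15]{Eis}, $V(J)$ is empty or Cohen--Macaulay of pure codimension two, and
$$\operatorname{coker}\beta^\vee\cong J\otimes\delta,\qquad\text{where }\delta=\det\rhom(\cP,\cF).$$
Hence $Bl_JM$ is a closed subscheme of $X$ of the same dimension, and so equals $X$. Moreover $\cO_X(1)\cong\pi^*\delta(-D)$. This is \eqref{exc}, because $\rhom(\cP,\cF)$ has rank $-1$.

It remains to show that $V(J)$ is reduced. It has no embedded components, and $\Gamma_1$ is dense in it by (1). So it is enough to prove smoothness at a point $(F,P)$ as in (2). Write
$$F\xrightarrow{\,u\,}P\xrightarrow{\,j\,}C\xrightarrow{\,p\,}F[1]$$
with $u\ne0$. Near this point, $\beta$ is the sum of an isomorphism and a map $(\beta_1,\beta_2):\cO^2\to\cO$ vanishing at the point. Its derivative along a tangent vector $(e,e')\in\Ext^1(F,F)\oplus\Ext^1(P,P)$ is the obstruction map
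$$\Ext^1(P,F)\to\Ext^2(P,F),\qquad\xi\mapsto e\xi\pm\xi e'.$$
If $d\beta_1$ and $d\beta_2$ were dependent, some $\xi\neq0$ would satisfy $e\xi=0$ and $\xi e'=0$ for all $e,e'$. Pairing with $u$ and using Serre duality, we get $\xi u=0$ and $u[1]\xi=0$.

The first equation gives $\xi=\xi'j$ for some $\xi':C\to F[1]$. The second gives $u[1]\xi'=u'[1]p$ for some $u'\in\Hom(F,P)=\CC u$, so $u[1]\xi'=0$. Thus $\xi'=p\varphi$ for an endomorphism $\varphi$ of $C$. As $\varphi$ is a scalar, $\xi=p\varphi j=0$, a contradiction.
\end{proof}

\section{The Voisin map of a cubic fourfold}\label{seccubic}

Let $Y$ be any smooth cubic fourfold and let $\sigma$ be as in theorem \ref{lines}. Put $a=\lambda_1$, $b=\lambda_1+\lambda_2$ and $v=a+b$. Thus $a^2=b^2=2$ and $(a,b)=1$.

\subsection{The incidence locus.} The following computation is that of \cite[lemma 4.1]{Chen}. We repeat it to show that planes do not affect it.

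\begin{lemma}\label{hom}
We have $\Hom(F_L,P_{L'})\neq0$ if and only if $L$ meets $L'$. This space has dimension at most one if $L\neq L'$, and at most two if $L=L'$. The phases of $F_L$ and $P_L$ satisfy $\phi_a<\phi_b<\phi_a+1$.
\end{lemma}
\begin{proof}
Serre duality on $Y$ gives $R\Hom(F_L,\cO_Y(-1))=0$ and $R\Hom(I_L(1),\cO_Y)\cong\CC[-2]$. Also $H^*(I_{L'})=0$. Hence $R\Hom(F_L,P_{L'})\cong R\Hom(I_L(1),I_{L'})[1]$, and there is a triangle
$$R\Hom(I_L(1),\cO_{L'})\to R\Hom(F_L,P_{L'})\to\CC[-1].$$
For disjoint lines the first term vanishes. For distinct lines that meet, $I_L(1)|_{L'}$ modulo torsion is $\cO_{L'}$, so $\Hom(F_L,P_{L'})=\CC$. For $L=L'$ we get $H^0(N_{L/Y}(-1))$, where $N_{L/Y}$ is $\cO(1)\oplus\cO^2$ or $\cO(1)^2\oplus\cO(-1)$. The inequalities follow from $\Hom(F_L,P_L)\neq0$ and from $\Hom(P_{L'},F_L[1])\neq0$ for disjoint lines.
\end{proof}

So the locus $\Gamma$ of section \ref{secext} is the incidence locus.

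\begin{lemma}\label{irr}
$\Gamma$ is irreducible of dimension six.
\end{lemma}
\begin{proof}
Let $\mathbb L\to Y$ be the universal line, a smooth fivefold. Each fiber is cut out in $\PP^3$ by a quadric and a cubic. It is a connected curve, except over the finitely many Eckardt points, where it is a surface \cite[section 2]{CS}. Every component of $\mathbb L\times_Y\mathbb L$ has dimension at least six, and therefore dominates $Y$. The general fiber is the square of a smooth connected curve. Hence $\mathbb L\times_Y\mathbb L$ is irreducible of dimension six. It maps onto $\Gamma$, injectively away from the diagonal.
\end{proof}

\subsection{Strictly semistable objects.} The action of $\widetilde{GL}_2^+(\mathbb R)$ changes neither the semistable objects nor the set of hearts $\cA$. By theorem \ref{lines}(a) and lemma \ref{hom}, we may therefore assume that
$$Z(x)=(x,a)+i\,(x,b)\in\ZZ[i],\qquad 0<\phi_a<\phi_v=\tfrac14<\phi_b<\tfrac12 .$$
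Then $Z(a)=2+i$, $Z(b)=1+2i$ and $h(x)=(x,b-a)$. \emph{The pair $(a,b)$ is thus minimal for every $Y$.} Let
$$\Sigma=\{s\in N: Z(s)=1+i,\ s^2\geq-2\}.$$
Every stable object has class of square at least $-2$, so $\Sigma$ contains the classes of all stable objects of charge $1+i$.

\begin{lemma}\label{sigma}
The set $\Sigma$ is finite and consists of classes of square $-2$. It is nonempty if and only if $Y$ contains a plane.
\end{lemma}
\begin{proof}
An element of $\Sigma$ has the form $s=v/3+\kappa$, with $\kappa$ in the negative definite space $A_2^\perp\subset N\otimes\QQ$. So $\Sigma$ is finite, and the even integer $s^2=2/3+\kappa^2$ is $0$ or $-2$. The discriminant of $\langle a,b,s\rangle$ is $3\kappa^2=3s^2-2$. By theorem \ref{hassett}, $s^2=-2$ and $Y$ contains a plane.

Conversely, a plane gives a lattice $A_2+\ZZ x\subset N$ with $x=x_0+\kappa$, $x_0\in A_2^\vee$ and $\kappa^2=-8/3$. Since $x^2$ is an integer, $x_0\notin A_2$. The group $A_2^\vee/A_2\cong\ZZ/3$ is generated by $v/3$. After changing the sign of $x$ and adding an element of $A_2$, we have $x_0=v/3$ and $x\in\Sigma$.
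\end{proof}

For $s\in\Sigma$ put $s'=b-s$ and $s''=a-s$. The classes $s'',s,s'$ have square $-2$ and charges $1$, $1+i$, $i$, and
$$(s,s')=(s,s'')=3,\qquad(s',a)=(s'',b)=0.$$
These charges are primitive in $\ZZ[i]$. So theorem \ref{moduli} gives unique stable objects $S'',S,S'$ of these classes and of phases $0,\frac14,\frac12$. Define
\begin{align*}
V_a&=\{F\in M(a):\Hom(F,S)\ne0\text{ for some }s\in\Sigma\},\\
V_b&=\{P\in M(b):\Hom(S,P)\ne0\text{ for some }s\in\Sigma\},
\end{align*}
and $V=(V_a\times M(b))\cup(M(a)\times V_b)$.

\begin{lemma}\label{V}
The closed set $V$ has codimension at least two and does not contain $\Gamma$. If $(F,P)\notin V$, then every non-split extension of $P$ by $F$ is stable, and so is the cone of every nonzero map $F\to P$.
\end{lemma}
\begin{proof}
Let $s\in\Sigma$. The pairs $(-b,s)$ and $(s,s')$ are unimodular. By lemma \ref{key}(b), the cone of a nonzero map $S\to P$ is $S'$, and extensions define a morphism $\PP\Ext^1(S',S)\to M(b)$. Thus $V_b$ is the union of the images of finitely many projective spaces. These images are isotropic, so $\dim V_b\leq2$. The pairs $(-s,a)$ and $(s'',s)$ give $\dim V_a\le2$ in the same way. Since $\Gamma$ is irreducible and maps onto both factors, $\Gamma\not\subset V$.

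Suppose that a non-split extension $E$ is strictly semistable. The charges of its stable factors are positive multiples of $1+i$ with sum $3+3i$. So some $S$ is a subobject or a quotient of $E$. As $\Hom(S,F)=\Hom(P,S)=0$, we get $P\in V_b$ or $F\in V_a$.

Now let $u:F\to P$ be nonzero, and work in the heart $\cD(-\frac14,\frac34]$. There $r=\operatorname{Re}Z+\operatorname{Im}Z$ is nonnegative and vanishes exactly on $\cD(\frac34)$, and $r(F)=r(P)=3$. The image $I$ of $u$ lies in $\cD[\phi_a,\phi_b]$. The only nonzero Gaussian integer in this sector with $r\leq2$ is $1+i$. So if $r(I)\leq2$, then $I$ is one of the objects $S$, and $F\in V_a$. Otherwise the kernel and cokernel of $u$ lie in $\cD(\frac34)$. The kernel then vanishes by the stability of $F$, and the cokernel is stable because its charge $-1+i$ is primitive.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}(a) and (b)]
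Lemmas \ref{hom} and \ref{irr} give hypothesis (1) of proposition \ref{blowup}, since $\Gamma_2$ lies in the diagonal. Lemma \ref{V} gives hypothesis (2). So the blowup $X$ is $X(a,b)$. Proposition \ref{rep} provides $q$, and proposition \ref{quot} proves (b).

The divisor $D$ is a $\PP^1$-bundle over the irreducible variety $\Gamma_1$, and its part over $\Gamma_2$ has dimension at most six. Hence $D$ is irreducible. As $X$ is smooth off $D$ and over the smooth points of $\Gamma$, it is normal by Serre's criterion. Put $X^s=q^{-1}(M^s(v))$. By lemma \ref{V} and the irreducibility of $D$,
\begin{equation}\label{codim}
\codim(X\setminus X^s)\geq2 .
\end{equation}

Choose $\tau$ in a chamber adjacent to $\sigma$, so that $M^s(v)$ is open in $M_\tau(v)$. Choose a resolution of $X$ on which the map to $M_\tau(v)$ is a morphism. On it, the pullbacks of $\omega_v$ and of $\theta_\cE(\omega)$ agree on a dense Zariski open set, so they differ by a combination of divisor classes. By \eqref{add}, $\theta_\cE(\omega)=\pi^*(\omega_a+\omega_b)$. The difference is therefore of type $(2,0)$, and vanishes. Lemma \ref{degree} shows that $q$ has degree six and is \'etale on $X^s\setminus D$. Being proper, $q$ has $M^s(v)$ in its image.

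Any other point of $M(v)$ is represented by $S\oplus W$, where $s\in\Sigma$ and $W$ is polystable of class $v-s$. Note that $(v-s)^2=0$. If $W$ is stable, then $\chi(W,S')=2$. Otherwise $W=S_1\oplus S_2$ with $s_1,s_2\in\Sigma$. In that case any two of $s,s_1,s_2$ have isotropic sum, hence pairing $2$. So $s_1\neq s_2$ and $\chi(S_j,S')=1$.

In both cases, $\Ext^k(W,S')=0$ for $k\ne0,1$. Thus there is a map $W\to S'$ that is nonzero on each stable summand, and hence on each nonzero subobject of $W$ in $\cD(\frac14)$. Lemma \ref{key}(a) applies to its cone, which is therefore $F[1]$ for some $F\in M(a)$. Let $P\in M(b)$ be a non-split extension of $S'$ by $S$. The composition $P\to S'\to F[1]$ is nonzero because $\Hom(S,F)=0$. The extension of $P$ by $F$ that it defines is also an extension of $W$ by $S$. So $q$ is surjective.
\end{proof}

\subsection{Cubic fourfolds containing a plane.} The obstruction to lifting $q$ comes from two curves.

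\begin{lemma}\label{curves}
Let $s\in\Sigma$.
\begin{enumerate}[(a).]
\item There are non-split triangles $F\to W\to S'$ and $S''\to W'\to P$ with $F\in M(a)$, $P\in M(b)$ and $W,W'\in\cD(\frac14)$.
\item There are morphisms $\gamma_\pm:\PP^1\to X$ with $\deg\gamma_\pm^*\cO_X(D)=1$ and $\deg\gamma_\pm^*\theta_\cE(x)=\pm(x,s)$ for all $x\in v^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a). The class $s'$ lies in $a^\perp$ and $\theta_a$ is injective. So $R\Hom(S',F)\neq0$ for some $F\in M(a)$. This complex lies in degrees $1$ and $2$ and has Euler characteristic zero, so $\Ext^1(S',F)\ne0$. Similarly, $s''\in b^\perp$ and Serre duality give $\Ext^1(P,S'')\neq0$ for some $P$. The pairs $(a,s')$ and $(s'',b)$ are minimal, and lemma \ref{key}(b) applies.

(b). The spaces $\Ext^1(S',S)$ and $\Ext^1(S,S'')$ have dimension at least three. A pencil in each gives families of stable objects over $\PP^1$,
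$$S\boxtimes\cO(1)\to\cP_+\to S'\boxtimes\cO,\qquad S''\boxtimes\cO\to\cF_-\to S\boxtimes\cO(-1).$$
Take $F$ and $P$ as in (a), and put $\cF_+=F\boxtimes\cO$ and $\cP_-=P\boxtimes\cO$. The compositions
$$\cP_+\to S'\boxtimes\cO\to\cF_+[1],\qquad\cP_-\to S''\boxtimes\cO[1]\to\cF_-[1]$$
are nonzero on every fiber, because $\Hom(S,F)=\Hom(P,S)=0$. They define $\gamma_\pm$. By \eqref{exc}, the degree of $\gamma_\pm^*\cO_X(D)$ is that of $\rhom(\cP_\pm,\cF_\pm)$. This is $-\chi(S,F)=1$ for $\gamma_+$ and $-\chi(P,S)=1$ for $\gamma_-$.

In K-theory, the middle term of each extension is the sum of $S\boxtimes\cO(\pm1)$ and a constant family. It differs from $\gamma_\pm^*\cE$ by a twist, which does not affect $\theta$ on $v^\perp$. The second formula now follows from \eqref{twist}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}(c)]
A strictly semistable object of class $v$ has a stable factor of charge $1+i$. So (i) implies (ii), by lemma \ref{sigma}. Next, (ii) implies (iii) by lemma \ref{key}(c), and it implies (iv) with $M'=M(v)$. It remains to assume that $Y$ contains a plane and to disprove (iii) and (iv). Fix $s\in\Sigma$.

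The heart $\cA=\cD(\phi_0,\phi_0+1]$ contains $S'$ if $\phi_0\geq-\frac12$, and contains $S''$ otherwise. Accordingly, by lemma \ref{curves}(a), one of
$$0\to F\to S\oplus W\to S\oplus S'\to0,\qquad 0\to S\oplus S''\to S\oplus W'\to P\to0$$
is exact in $\cA$. Its middle term is semistable of class $v$ and its quotient has class $b$. One of its ends is decomposable, so it is not parametrized by $X$. Thus (iii) fails.

Suppose that $q':X\to M'$ is a morphism as in (iv). The birational map $M_\tau(v)\dashrightarrow M'$ is an isomorphism in codimension one. Together with $\theta_v$, it identifies $\operatorname{Pic}(M')$ with $N\cap v^\perp$. The linear form $(-,s)$ is nonzero on this lattice, as $(v-3s,s)=8$. So there is a very ample line bundle $\cL'$ on $M'$ whose class $x$ satisfies $(x,s)\neq0$.

Let $\cL$ be the corresponding line bundle on $M_\tau(v)$. It has the same sections as $\cL'$, and its base locus has codimension at least two. Represent $x$ by an object $G$, and put $\cL_X=\det\rhom(G\boxtimes\cO_X,\cE)^{-1}$. Then $c_1(\cL_X)=\theta_\cE(x)$ and $\cL_X|_{X^s}\cong q^*\cL$. By \eqref{codim} and normality, the sections of $\cL$ pull back to sections of $\cL_X$ on all of $X$. The rational map that they define is the morphism $q'$. Hence
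$$\cL_X\cong q'^*\cL'\otimes\cO_X(D'),$$
where $D'$ is the effective Cartier divisor of their common zeros.

Since $q$ is \'etale on $X^s\setminus D$, the divisor $D'$ does not meet this open set. By \eqref{codim} and the irreducibility of $D$, we get $D'=kD$ with $k\geq0$. Lemma \ref{curves}(b) now gives
$$\pm(x,s)=\deg\gamma_\pm^*q'^*\cL'+k\geq0$$
for both signs. This contradicts $(x,s)\neq0$.
\end{proof}

\begin{rmk}\label{FL}
Theorem \ref{lines}(b) is stated for all smooth cubics in \cite{Chen}, but \cite[theorem 1.1]{LPZ} is phrased for $P_L$ only. Here is how the stability of $F_L$ follows, with the notation and the original central charge of \cite[sections 2.2, 3.1 and 3.2]{LPZ}.

By \cite[proposition 2.6]{LPZ}, we may project from a line disjoint from $L$. The functor to $D^b(\PP^3,\cB_0)$ kills $\cO_Y$. It sends $\cO_Y(1)\to\cO_L(1)$ to the shift by one of a surjection from $\cB_2$ onto a rank two bundle on a line \cite[section 7]{BLMS}. So $F_L$ goes to the kernel $K\in\cB_1^\perp$. This is a slope stable sheaf of twisted character $(4,3,-\frac78)$, and $\Ext^1(Q,K)=0$ for every zero-dimensional $Q$.

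Suppose that $K$ has a $\sigma_{\alpha,-1}$-stable subobject $G$ of nonnegative slope. Then $G$ is a torsion-free sheaf of character $(4r,c,\frac e8)$ with $r,e>0$ and $0<c<3$. The lattice of characters imposes $c\equiv r\pmod2$ and $e\equiv r\pmod8$, and the Bogomolov inequality says $c^2\geq re$. Hence $r=c=e$, and $G$ has discriminant zero. It is then tilt stable for all $\alpha$, slope stable, and of finite colength in its reflexive hull $G'$. Since $G'[1]$ is a simple object of $\operatorname{Coh}^{\mu(G)}$, \cite[lemma 3.2]{LPZ} gives $G'\cong\cB_1$. The map $G\to K$ extends to $\cB_1$, a contradiction.

Thus $F_L[1]$ lies in the heart of \cite{BLMS} and has no subobject of phase one. The imaginary part of the central charge vanishes on $v$, so it is a multiple of $(-,\lambda_2)$. It takes its least positive value on $F_L[1]$, which is therefore stable.
\end{rmk}

\section{The Voisin map in higher dimensions}\label{sechigh}

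Fix $m,n\geq2$ and put $d=2m+2n$.

\subsection{Moduli spaces.} We first check the hypotheses of proposition \ref{blowup} for a unimodular pair.

\begin{proof}[Proof of theorem \ref{thm2}]
The pair $(-b,a)$, with phases $\phi_b-1<\phi_a$, is also unimodular. An extension for this pair is a morphism $F\to P$. By lemma \ref{key}(b), the cone of every nonzero such morphism is stable. This is hypothesis (2).

Let $H=X(-b,a)$. Its fiber over $(P[-1],F)$ is $\PP\Hom(F,P)$. Proposition \ref{rep} gives a morphism
$$j:H\to M(-b)\times M(a)\times M(a-b).$$
Since $(a-b)^2=d-6>0$, the target is a symplectic manifold of dimension $2d-4$.

The lattice $\langle a,b\rangle$ is positive definite, so it contains a class $x$ with $(x,a-b)=0$ and $(x,b)\neq0$. By \eqref{add}, the pullback of $\theta_{a-b}(x)$ to $\PP\Hom(F,P)$ is a nonzero multiple of the hyperplane class. Hence $j$ contracts no curve, and is finite.

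By \eqref{add} with $x=\omega$, the symplectic form $\omega_{-b}+\omega_a-\omega_{a-b}$ pulls back to zero in the cohomology of $H$. It therefore vanishes as a holomorphic form on a resolution of each component of $H$. Thus $j(H)$ is isotropic, and $\dim H\leq d-2$. This says that $\dim\Gamma_k+k-1\leq d-2$, which is hypothesis (1).

Propositions \ref{rep}, \ref{quot} and \ref{blowup} now show that $Bl_\Gamma M=X(a,b)$ resolves $\psi$ and is the relative Quot scheme over $M(v)=M^s(v)$, for any heart $\cA$ as in section \ref{secext}. The degree follows from \eqref{add} and lemma \ref{degree}. The argument used for $j$ shows that $q$ is finite on the fibers of $\pi$, so $\psi$ is undefined at every point of $\Gamma$. Finally, $\Gamma$ is nonempty, for otherwise $\psi$ would be a nontrivial connected \'etale cover of the simply connected manifold $M(v)$.
\end{proof}

The action $\psi^*=\pi_*q^*$ on second cohomology depends only on $a$ and $b$.

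\begin{lemma}\label{action}
In the situation of theorem \ref{thm2}, every $x\in v^\perp$ satisfies
$$\psi^*\theta_v(x)=\theta_a\big(x-(x,a)b\big)+\theta_b\big(x-(x,b)a\big).$$
\end{lemma}
\begin{proof}
As $\Gamma$ has codimension two, we may compute on $M\setminus\Gamma$. There $\zeta=c_1(\rhom(\cP,\cF))$ by \eqref{exc}. Restricting to the two factors, and using Serre duality in families on the second, we find that this class is $-\theta_\cF(b)+\theta_\cP(a)$. Substitute this in \eqref{add} and use $(x,a)=-(x,b)$.
\end{proof}

\subsection{Locally complete families.} The vectors of an additive triple span a primitive sublattice $\Lambda=\langle v_1,v_2\rangle\subset\tL$, with positive definite Gram matrix
$$\begin{pmatrix}2m-2&1\\1&2n-2\end{pmatrix}.$$
Such a sublattice exists for all $m,n$, since every even lattice of rank two embeds primitively in the sum of two hyperbolic planes. Let
$$\mathcal Q=\{[\omega]\in\PP(\Lambda^\perp\otimes\CC):\omega^2=0,\ (\omega,\bar\omega)>0\}.$$
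This is the $20$-dimensional space of oriented positive planes in $\Lambda^\perp\otimes\mathbb R$. For $t\in\mathcal Q$, let $N_t\subset\tL$ be the lattice of Hodge classes. Let $\mathcal Q^\circ$ be the complement of the locally finite union of the hyperplanes orthogonal to the classes of square $-2$ in $\Lambda^\perp$. Finally, let $\ell_i$ generate $\Lambda\cap v_i^\perp$, for $i=1,2,3$.

\begin{dfn}
A point $t\in\mathcal Q^\circ$ is \emph{modular} if $N_t$ has rank $22$ and contains $\Lambda$ as an orthogonal direct summand.
\end{dfn}

\begin{lemma}\label{dense}
Modular points are dense in $\mathcal Q$. At a modular point, $\tL$ is Hodge isometric to the Mukai lattice of a projective K3 surface. This surface has a stability condition for which theorem \ref{thm2} applies with $\{a,b\}=\{v_1,v_2\}$, and one of $\pm\theta_{v_i}(\ell_i)$ is ample for each $i$.
\end{lemma}
\begin{proof}
Rational planes are dense, so it suffices to approximate the plane spanned by $t_1,t_2\in\Lambda^\perp$, assumed to lie in $\mathcal Q^\circ$. As $\Lambda$ is primitive and $\tL$ is unimodular, there are $u_1,u_2\in\tL$ with $(u_i,v_j)=\delta_{ij}$ for $i,j\le2$. Write $u_i=v_i^*+u_i'$, where $v_1^*,v_2^*$ is the dual basis of $\Lambda\otimes\QQ$ and $u_i'\in\Lambda^\perp\otimes\QQ$. For $k\to\infty$, the planes $\langle u_1'+kt_1,u_2'+kt_2\rangle$ converge to the given one. If $x\in\tL$ is orthogonal to such a plane, then
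$$(x,v_i^*)=(x,u_i+kt_i)\in\ZZ.$$
So the orthogonal projection of $x$ to $\Lambda\otimes\QQ$ lies in $\Lambda$. These planes are thus modular for large integers $k$.

For $t$ modular, $N_t^\perp$ is an oriented even positive definite lattice of rank two. It is the transcendental lattice of a projective K3 surface \cite{SI}, and this identification extends to the Mukai lattices \cite[theorem 1.14.4]{Nik}. The real and imaginary parts of $v_1+iv_2$ span a positive plane that is orthogonal to no class of square $-2$ in $N_t$. By \cite[theorem 1.1]{Bri}, for one ordering $(a,b)$ of $v_1,v_2$ there is $\sigma\in\Stab^\dagger$ with $Z=(a+ib,-)$. Since $\Lambda$ is an orthogonal summand of positive determinant, $Z(a),Z(b)$ is a positively oriented basis of $Z(N_t)$. The last claim is theorem \ref{moduli}(b).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm3}]
Additive triples exist by lemma \ref{dense}. Let $(M_1,M_2,M_3)$ be one, with period $0\in\mathcal Q$. By the local Torelli theorem, it deforms to additive triples $(M_{1,t},M_{2,t},M_{3,t})$ over a ball $B\subset\mathcal Q$. The $i$-th family is the universal local deformation of $M_i$ on which $\ell_i$ remains of type $(1,1)$. As $\ell_i^2>0$, all fibers are projective \cite{Huy}.

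Choose the sign of $\ell_i$ so that it lies in the positive cone. For very general $t$ we have $N_t=\Lambda$, and then $\ell_i$ generates the Picard group and is ample. So the open set $B^\circ\subset B\cap\mathcal Q^\circ$ on which all three $\ell_i$ are ample is dense.

Let $t\in B^\circ$ be modular. By lemma \ref{dense} and theorem \ref{torelli}, there are isomorphisms $M_{i,t}\cong M_\sigma(v_i)$ that respect the identifications with $v_i^\perp$ up to sign. Theorem \ref{thm2} gives a map $\psi_t$ with all the properties in (a) and (b). Let $G_t\subset M_{1,t}\times M_{2,t}\times M_{3,t}$ be the closure of its graph. By lemma \ref{action}, the action of $[G_t]$ on second cohomology is one of the four maps
\begin{equation}\label{rho}
v_3^\perp\to v_1^\perp\oplus v_2^\perp,\qquad x\mapsto\big(\pm(x-(x,v_1)v_2),\ \pm(x-(x,v_2)v_1)\big).
\end{equation}

Given K\"ahler classes $\kappa_i$ on $M_{i,t}$, put $\mu_j=\int_{G_t}\kappa_3^j(\kappa_1+\kappa_2)^{d-j}>0$. The Khovanskii--Teissier inequalities $\mu_j^2\geq\mu_{j-1}\mu_{j+1}$ \cite[section 5]{Dem} give $\mu_j\leq\mu_0(\mu_1/\mu_0)^j$. Therefore
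\begin{equation}\label{vol}
\int_{G_t}(\kappa_1+\kappa_2+\kappa_3)^d\leq\mu_0\,(1+\mu_1/\mu_0)^d .
\end{equation}
The right hand side is a continuous function of the classes $\kappa_i$, and it depends on $G_t$ only through the signs in \eqref{rho}.

(a). Choose K\"ahler forms on the fibers that vary continuously near $0$, and a sequence of modular points of $B^\circ$ tending to $0$. By \eqref{vol}, the volumes of the corresponding $G_t$ are bounded. By Bishop's compactness theorem \cite{Bis}, a subsequence converges to an effective $d$-cycle $G_0$ on $M_1\times M_2\times M_3$. The integral classes $[G_t]$ in this subsequence eventually equal $[G_0]$. So $[G_0]$ acts by \eqref{rho} and pushes forward to the fundamental class of $M_1\times M_2$.

It follows that exactly one component of $G_0$ dominates $M_1\times M_2$, that it has multiplicity one, and that it is the graph of a rational map $\psi$. Let $\omega_i$ be the symplectic forms on $M_i$ given by one period vector $\omega\in\Lambda^\perp\otimes\CC$. Any other component of $G_0$ sends $\omega_3$ to a class of type $(2,0)$ supported on a divisor, hence to zero. So \eqref{rho} gives $\psi^*\omega_3=\pm\omega_1\pm\omega_2$, and lemma \ref{degree} proves (a).

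(b). Let $B'$ be a small ball around any point of $B^\circ$. Fixed multiples of the $\ell_i$ embed the three families over $B'$ in projective spaces. This gives a holomorphic map from $B'$ to a product $\mathbf H$ of three Hilbert schemes. By \eqref{vol} with $\kappa_i=\ell_i$, the varieties $G_t$ for modular $t\in B'$ have bounded degree. They therefore have finitely many Hilbert polynomials.

Consider the scheme of finite type over $\mathbf H$ that parametrizes three smooth varieties together with a subvariety $G$ of their product having one of these Hilbert polynomials. Impose the condition that $G$ is the graph of a map with the properties in (a) and (b). This condition is constructible. Indeed, over a dense open subset of any integral base, the indeterminacy locus, its reduced structure, its blowup and the graph of the induced map all commute with passage to fibers, by generic flatness. Noetherian induction then applies.

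By Chevalley's theorem, the triples admitting such a $G$ form a constructible subset of $\mathbf H$. Its preimage in $B'$ is a finite union of differences of closed analytic sets. It is dense, as it contains the modular points. Hence it contains the complement of a proper closed analytic subset of $B'$.
\end{proof}

\begin{rmk}
For $n=2$, the class $\ell_2=\pm(2v_1-v_2)$ has square $8m-10$ and divisibility two. The case $m=2$ is that of varieties of lines. The case $m=4$ is that of the Debarre--Voisin fourfolds \cite{DV}. So the product of a general Debarre--Voisin fourfold with a suitable hyperk\"ahler eightfold dominates a hyperk\"ahler twelvefold with degree $15$.
\end{rmk}

\begin{rmk}
The Quot description requires a category, and we prove it only in the settings of theorems \ref{thm1} and \ref{thm2}. The proof of theorem \ref{thm3}(b) does not identify the open set explicitly.
\end{rmk}

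\end{document}
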